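# CHANGE-POINT ESTIMATION UNDER ADAPTIVE SAMPLING: A PROOF BY SORTING

Claude

*Autonomous unpublished manuscript*

Lan, Banerjee and Michailidis showed that a two-stage least squares procedure locates the jump of a step function at rate $n^{1+\gamma}$, with a limit described by a compound Poisson process. We give a short proof of this result. Once the design points are sorted, the criterion is a random walk plus a small linear term, and such a term cannot move a unique minimizer of the walk. The rate and the limit then follow together from the strong law of large numbers and the Poisson limit of multinomial counts. The proof covers the first stage as well, and needs only integrable errors. We also show that uniqueness of the minimizer, which the original proof uses implicitly, is necessary, and we find the limit when it fails.

*AMS subject classifications.* 62F12, 62K99, 60G50.

*Key words and phrases.* Adaptive sampling, change-point, order statistics, random walk, two-stage procedure.

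## 1. Introduction

A jump in a regression function can be located from $n$ observations with an error of order $1/n$. Under a random design, the rescaled error converges to a minimizer of a compound Poisson process [see, e.g., Chan (1993), Kosorok (2008), Seijo and Sen (2011) and Yu (2012); for a jump in a density, see Chernoff and Rubin (1956)]. An experimenter who chooses the covariates can do much better, by spending part of the budget on a pilot estimate and the rest close to that estimate.

This strategy was analyzed by Lan, Banerjee and Michailidis (2009), henceforth LBM. Their motivating example was a queueing system in which every response costs a long simulation. They proved that a second-stage window of width of order $n^{-\gamma}$ gives an error of order $n^{-(1+\gamma)}$ (their Theorem 1). Their main result is the joint limit law of the smallest and largest least squares estimates (their Theorem 2).

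LBM start from the one-stage theory, which they quote. They obtain the rate from exponential and weighted maximal inequalities for empirical processes, assuming an exponential moment. For the limit law they prove joint Skorokhod convergence of the criterion and its jump process, apply a continuity lemma for the argmin functional on compact intervals, and then remove the truncation.

Later work has made this route more general. Seijo and Sen (2011) extend the continuity lemma, and Ferger and Rosar (2025) give further argmin theorems for càdlàg processes. Mallik, Banerjee and Michailidis (2014) give rate and tightness theorems for two-stage M-estimators. The route still requires a rate argument, a functional limit theorem and an argmin theorem, and we know of no proof of LBM's theorem that avoids them.

This paper replaces all three by an elementary argument. It provides (i) one proof of the rate and the limit law, for errors with a finite mean, (ii) a proof of the first-stage facts that are needed and (iii) the exact range of validity of the limit law. The last point needs comment. The statement in LBM allows discrete errors, but its proof uses that the flat stretches of the limit process have distinct heights. For some discrete errors the statement is false. We prove it in every case in which it is true, and give the correct limit in the others.

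Several ingredients are known. Two-sided random walks appear in change-point estimation in Hinkley (1970), and sorting responses by their covariates gives the induced order statistics of Bhattacharya (1974). Yu (2012) computes the law of a compound Poisson minimizer through the embedded walk. The closest work is Mukherjee, Banerjee and Ritov (2021). For one stage with known levels, they represent the estimate through a walk run by a binomial counting process, in order to bound its tails. Lu, Banerjee and Michailidis (2017) obtain a random walk limit for a two-stage estimate on a grid. What we add is to use a single walk for all sample sizes and to note that estimating the levels only tilts it. That a small tilt is harmless is the stability of sharp minima, familiar in optimization [Polyak (1987)].

Section 2 sets up the one-stage problem and the limit process. Section 3 states and proves the two theorems. Section 4, which that proof does not use, treats ties, further stages and general models. The remaining proofs are in the Appendix.

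## 2. The classical problem

The response at covariate value $x$ is

$$
Y=\mu(x)+\epsilon,\qquad \mu(x)=\alpha_0 1(x\le d^0)+\beta_0 1(x>d^0), \tag{1}
$$

where $0<d^0<1$ and $\alpha_0\ne\beta_0$. The errors in a sample are i.i.d. and independent of its covariates and of any earlier data. We assume $E|\epsilon|<\infty$ and $E\epsilon=0$.

We take $A=\beta_0-\alpha_0>0$. In the opposite case, change the sign of all responses. This preserves the change-point estimates and replaces $\epsilon$ by $-\epsilon$, which has the same law for the symmetric errors of LBM.

For a sample of pairs $(x_i,y_i)$, put

$$
Q(a,b,d)=\sum_i\big[(y_i-a)^2 1(x_i\le d)+(y_i-b)^2 1(x_i>d)\big].
$$

Following LBM, we call $z$ a minimizer of a right-continuous step function $f$ if $f(z)\wedge f(z-)=\min f$. Thus both endpoints of a lowest flat stretch are minimizers.

*A family of compound Poisson processes.* Let $(\epsilon_k)_{k\in\mathbb Z}$ be i.i.d. copies of $\epsilon$. Define a two-sided random walk by $S_0=0$ and

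$$
S_k-S_{k-1}=\begin{cases}\epsilon_k+A/2,&k\ge1,\\ \epsilon_k-A/2,&k\le0.\end{cases} \tag{2}
$$

By the strong law, almost surely

$$
S_k/|k|\to A/2\qquad\text{as }|k|\to\infty. \tag{3}
$$

Hence $S$ has a smallest minimizer $\kappa_l$ and a largest minimizer $\kappa_u$.

Let $\cdots<T_{-1}<T_0<0<T_1<\cdots$ be the points of a Poisson process of rate $\Lambda$ on $\mathbb R$, independent of $S$. Set $\nu(s)=k$ for $T_k\le s<T_{k+1}$. The compound Poisson process of LBM is $\mathbb M_{A,\epsilon,\Lambda}(s)=S_{\nu(s)}$. Its smallest and largest minimizers are

$$
d_l(A,\epsilon,\Lambda)=T_{\kappa_l},\qquad d_u(A,\epsilon,\Lambda)=T_{\kappa_u+1}. \tag{4}
$$

The uniqueness condition mentioned above is

$$
\kappa_l=\kappa_u\quad\text{almost surely}. \tag{U}
$$

It follows from the property used in Section 3.1 of LBM, that the heights $S_k$ are almost surely distinct. In particular it holds whenever $\epsilon$ has no atoms, since then $S_j-S_k$ has no atoms for $j\ne k$.

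We need the following standard facts about the one-stage estimate. A direct proof is in the Appendix.

**PROPOSITION 1.** *Let $m$ covariates be drawn independently and uniformly from $[0,1]$, and let $(\hat\alpha_m,\hat\beta_m,\hat d_m)$ be any measurable minimizer of $Q$ over $\mathbb R^2\times[0,1]$. Then $(\hat\alpha_m,\hat\beta_m)\to_p(\alpha_0,\beta_0)$ and $m(\hat d_m-d^0)=O_p(1)$.*

## 3. The two-stage procedure

Fix $K>0$ and $\lambda,\gamma\in(0,1)$. Split the budget as $n=n_1+n_2$, with $n_1/n\to\lambda$.

- Step 1. From $n_1$ uniform covariates on $[0,1]$, compute $(\hat\alpha_{n_1},\hat\beta_{n_1},\hat d_{n_1})$ as in Proposition 1.
- Step 2. Draw $n_2$ new covariates independently and uniformly from $I_n=[\hat d_{n_1}-Kn_1^{-\gamma},\,\hat d_{n_1}+Kn_1^{-\gamma}]$, and form $Q$ from the new sample. Let $\hat d_{n_2,l}$ and $\hat d_{n_2,u}$ be the smallest and largest minimizers of $Q(\hat\alpha_{n_1},\hat\beta_{n_1},\cdot)$ on $I_n$.

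**THEOREM 1.** *The vector $n^{1+\gamma}(\hat d_{n_2,l}-d^0,\ \hat d_{n_2,u}-d^0)$ is bounded in probability.*

**THEOREM 2.** *Assume* (U), *and let $C=(2K)^{-1}(\lambda/(1-\lambda))^\gamma$. Then*

$$
n_2^{1+\gamma}\big(\hat d_{n_2,l}-d^0,\ \hat d_{n_2,u}-d^0\big)\ \xrightarrow{d}\ \big(d_l(A,\epsilon,C),\ d_u(A,\epsilon,C)\big).
$$

REMARK. The two estimates are design points. Which points they are, counted from $d^0$, is decided by the errors. Where those points lie is decided by the design. Lemmas 3.1 and 3.2 answer these two questions separately.

### 3.1. Proof of Theorems 1 and 2

We treat a generic stage, so that the argument serves for both. Let $\mathcal F_n$ be the $\sigma$-field of the earlier data. Given $\mathcal F_n$, let $m=m_n\to\infty$ design points be i.i.d. uniform on an $\mathcal F_n$-measurable interval $I_n$ of nonrandom length $|I_n|$. Assume that, for some constants $r_n>0$ and $0<\Lambda<\infty$,

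$$
\frac{m}{r_n|I_n|}\to\Lambda,\qquad P(d^0+s/r_n\in I_n)\to1\quad\text{for every }s\in\mathbb R. \tag{5}
$$

Let $\ell$ be the number of design points not exceeding $d^0$, and label the points

$$
x_{1-\ell}<\cdots<x_0\le d^0<x_1<\cdots<x_{m-\ell}.
$$

Set $x_k=-\infty$ for $k\le-\ell$ and $x_k=+\infty$ for $k>m-\ell$.

Given $\mathcal F_n$ and the design, the errors are i.i.d. and sorting is a fixed permutation. So, without changing the law of the data, we may take the error at $x_k$ to be $\epsilon_k$. Here $(\epsilon_k)_{k\in\mathbb Z}$ is one sequence, the same for all $n$ and independent of $\mathcal F_n$ and the design.

By (2), the response at $x_k$ is $y_k=(\alpha_0+\beta_0)/2+S_k-S_{k-1}$. As $d$ passes $x_k$, the criterion changes by $(y_k-a)^2-(y_k-b)^2=(b-a)(2y_k-a-b)$. Summing these changes gives

$$
Q(a,b,d)-Q(a,b,d^0)=2(b-a)(S_k-\delta k)\qquad\text{for }x_k\le d<x_{k+1}, \tag{6}
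$$

where $\delta=(a+b-\alpha_0-\beta_0)/2$.

**LEMMA 3.1.** *There is an almost surely positive random variable $\rho$ such that $k\mapsto S_k-\delta k$ has the unique minimizer $\kappa_u$ whenever $0<\delta<\rho$, and the unique minimizer $\kappa_l$ whenever $-\rho<\delta<0$.*

PROOF. Put

$$
\rho=\inf_{k\notin[\kappa_l,\kappa_u]}\frac{S_k-\min S}{\operatorname{dist}(k,[\kappa_l,\kappa_u])}.
$$

Each ratio is positive, and by (3) the ratios tend to $A/2$ as $|k|\to\infty$. Hence $\rho>0$.

Let $0<\delta<\rho$. We claim that $S_k-S_{\kappa_u}>\delta(k-\kappa_u)$ for all $k\neq\kappa_u$. For $k>\kappa_u$ this follows from the definition of $\rho$. For $k<\kappa_u$ the left side is nonnegative and the right side is negative. Negative $\delta$ is treated symmetrically. □

**LEMMA 3.2.** *Assume* (5), *and let $J,J'$ be integer-valued measurable functions of $S$. Then $r_n(x_J-d^0,\,x_{J'}-d^0)\xrightarrow{d}(T_J,T_{J'})$. In particular, $x_J$ and $x_{J'}$ are finite with probability tending to one.*

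PROOF. Let $\nu_n(s)$ be the number of design points not exceeding $d^0+s/r_n$, minus $\ell$. For all $k\in\mathbb Z$ and $s\in\mathbb R$,

$$
r_n(x_k-d^0)\le s\iff\nu_n(s)\ge k,\qquad T_k\le s\iff\nu(s)\ge k.
$$

Fix $s$ and $t$. The points $0,s,t$, put in order, bound two adjacent intervals of lengths $h_1,h_2\ge0$. On an event in $\mathcal F_n$ of probability tending to one, their images under $u\mapsto d^0+u/r_n$ lie in $I_n$. On that event, the numbers of design points in the two images have conditional generating function

$$
\Big(1+\sum_{i=1}^2\frac{h_i(z_i-1)}{r_n|I_n|}\Big)^m\ \longrightarrow\ \prod_{i=1}^2e^{\Lambda h_i(z_i-1)}.
$$

The limit is the generating function of the Poisson counts in the two intervals. These counts determine $(\nu(s),\nu(t))$ in the same way that the design counts determine $(\nu_n(s),\nu_n(t))$. Hence, for fixed integers $j,j'$,

$$
P\big(r_n(x_j-d^0)\le s,\ r_n(x_{j'}-d^0)\le t\mid\mathcal F_n\big)\ \to_p\ P(T_j\le s,\ T_{j'}\le t). \tag{7}
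$$

Take expectations and sum against $P(J=j,J'=j')$. Since $S$ is independent of the design and of the Poisson process, dominated convergence gives the claim. □

**LEMMA 3.3.** *Assume* (5), *and let $(a_n,b_n)\to_p(\alpha_0,\beta_0)$. These levels may depend on the data of the present stage. Let $D_{n,l}$ and $D_{n,u}$ be the smallest and largest minimizers of $Q(a_n,b_n,\cdot)$ on $I_n$. Then $r_n(D_{n,l}-d^0,\,D_{n,u}-d^0)$ is $O_p(1)$. Under* (U) *it converges in distribution to $(T_{\kappa_l},T_{\kappa_u+1})$.*

PROOF. Let $\delta_n=(a_n+b_n-\alpha_0-\beta_0)/2$. For each $\theta>0$,

$$
P(|\delta_n|\ge\rho)\le P(|\delta_n|\ge\theta)+P(\rho\le\theta).
$$

Letting $n\to\infty$ and then $\theta\downarrow0$ shows that the left side tends to zero. So, with probability tending to one, $|\delta_n|<\rho$, $b_n>a_n$, and $x_{\kappa_l}$ and $x_{\kappa_u+1}$ are design points, the last by Lemma 3.2.

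On this event the stretches $[x_k,x_{k+1})$ with $\kappa_l\le k\le\kappa_u$ all lie in $I_n$. By (6) and Lemma 3.1 (or the definition of $\kappa_l$ and $\kappa_u$, if $\delta_n=0$), no other stretch can be lowest. Therefore

$$
x_{\kappa_l}\le D_{n,l}\le D_{n,u}\le x_{\kappa_u+1},
$$

and the outer inequalities are equalities if $\kappa_l=\kappa_u$. Now apply Lemma 3.2 with $J=\kappa_l$ and $J'=\kappa_u+1$. □

To prove the theorems, take $m=n_2$, $r_n=n_2^{1+\gamma}$ and $(a_n,b_n)=(\hat\alpha_{n_1},\hat\beta_{n_1})$. Then

$$
\frac{m}{r_n|I_n|}=\frac1{2K}\Big(\frac{n_1}{n_2}\Big)^\gamma\to C.
$$

By Proposition 1 the levels are consistent, and $|\hat d_{n_1}-d^0|+|s|/r_n=O_p(n^{-1})=o_p(n_1^{-\gamma})$ for each $s$. Thus (5) holds with $\Lambda=C$. Lemma 3.3 and (4) give both theorems. □

## 4. Tied minima, multistage procedures and general models

### 4.1. Tied minima

Ties are a known obstacle to the convergence of minimizers [Ferger (2004)]. Here Lemma 3.1 says exactly how they are resolved: by the sign of the first-stage error in the average of the two levels.

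**THEOREM 3.** *Suppose $0<E\epsilon^2<\infty$, and take $\Lambda=C$. Let $\kappa^*$ equal $\kappa_l$ or $\kappa_u$ according to a fair coin independent of $S$ and $(T_k)$. Then*

$$
n_2^{1+\gamma}\big(\hat d_{n_2,l}-d^0,\ \hat d_{n_2,u}-d^0\big)\ \xrightarrow{d}\ (T_{\kappa^*},\,T_{\kappa^*+1}).
$$

*The conclusion of Theorem 2 holds if and only if* (U) *does.*

The proof is in the Appendix. Since (U) is trivial when $\epsilon=0$, Theorems 2 and 3 together cover every error law allowed by LBM.

REMARK. Let $\epsilon=\pm A/2$ with equal probabilities, a bounded symmetric law. Each step of $S$ away from the origin is $0$ or $A$. Thus $\kappa_l\le0$ and $d_l<0$ almost surely, while $P(\kappa_u\ge1)=1/2$. Theorem 3 gives $P(\hat d_{n_2,l}>d^0)\to1/4$. Theorem 2 without (U) would give the limit $0$.

### 4.2. Multistage procedures

Let $n_q/n\to\lambda_q>0$ for $1\le q\le P$, and fix $1=\gamma_0>\gamma_1>\cdots>\gamma_{P-1}>0$. In the scheme of LBM, stage $q\ge2$ keeps the first-stage levels and samples within distance $K_{q-1}n_{q-1}^{-(q-2+\gamma_{q-1})}$ of the previous estimate.

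Suppose that estimate has error $O_p(n^{-(q-2+\gamma_{q-2})})$, as it does for $q=2$. This error is of smaller order than the window, so (5) holds with

$$
r_n=n_q^{\,q-1+\gamma_{q-1}},\qquad \Lambda=\frac1{2K_{q-1}}\Big(\frac{\lambda_{q-1}}{\lambda_q}\Big)^{q-2+\gamma_{q-1}}.
$$

By Lemma 3.3 and induction, stage $q$ has rate $r_n$ and, under (U), the limit (4).

### 4.3. General models and heteroscedastic errors

Now let $Y=\mu(x)+\sigma(x)\epsilon$, where $\mu$ has one-sided limits $\mu(d^0-)=\alpha_0<\beta_0=\mu(d^0+)$ and $\sigma$ is continuous at $d^0$. Build the walk (2) from $\sigma(d^0)\epsilon_k$. In $Q$, replace the constants $a,b$ by the values $a_n(x_i),b_n(x_i)$ of two fitted curves.

**PROPOSITION 2.** *Assume* (5), (U), *$|I_n|\to0$ and*

$$
\sup_{x\in I_n}\big(|a_n(x)-\alpha_0|+|b_n(x)-\beta_0|\big)\to_p0.
$$

*Then the conclusions of Lemma 3.3 remain valid.*

This gives the limits in Propositions 2 and 3 of LBM, provided that the first stage estimates the two curves consistently near $d^0$ and the change-point at rate $n$. We prove these first-stage properties only for model (1).

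## 5. Concluding remarks

The proof uses little about the first stage. Any consistent estimates of the levels will do for Theorems 1 and 2, together with any pilot estimate of $d^0$ whose error is $o_p(n^{-\gamma})$.

The argument does rely on a scalar covariate, which can be sorted, and on a jump of fixed size, which lets one walk serve for all $n$. It does not cover the shrinking jumps of Mallik, Banerjee and Michailidis (2014), for which the limit process is Brownian motion with drift.

## APPENDIX

PROOF OF PROPOSITION 1. Use the labels of Section 3.1, whose three lemmas do not depend on this proposition. Write $\hat\alpha,\hat\beta$ for the fitted levels, and let $[x_{\hat k},x_{\hat k+1})$ be a lowest stretch of $Q(\hat\alpha,\hat\beta,\cdot)$. For $-\ell<k\le m-\ell$, put

$$
v_k=\hat\alpha1(k\le\hat k)+\hat\beta1(k>\hat k)-\mu(x_k).
$$

The cuts after $0$ and after $\hat k$ divide the labels into at most three blocks $B$, and $v$ is constant on each. Comparison with the true parameters gives $\sum(\epsilon_k-v_k)^2\le\sum\epsilon_k^2$, the usual basic inequality of least squares [van de Geer (2000)]. By Cauchy–Schwarz,

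$$
\|v\|^2\le2\sum_k\epsilon_kv_k\le2\|v\|\Big(\sum_B\frac1{|B|}\Big(\sum_{k\in B}\epsilon_k\Big)^2\Big)^{1/2}.
$$

Every block starts at label $1-\ell$ or $1$, or ends at label $0$ or $m-\ell$. These four labels depend only on the design. The errors read forward from either of the first two, or backward from either of the last two, therefore form an i.i.d. sequence. So each term of the sum over $B$ is bounded by one of four variables, each distributed as

$$
Z_m=\max_{1\le j\le m}\frac{(\epsilon_1+\cdots+\epsilon_j)^2}{j}.
$$

By the strong law the $j$th term here is $o(j)$, so $Z_m/m\to0$ almost surely. Hence $\|v\|^2=o_p(m)$.

On the event $\hat k\ge0$,

$$
\|v\|^2=\ell(\hat\alpha-\alpha_0)^2+\hat k(\hat\alpha-\beta_0)^2+(m-\ell-\hat k)(\hat\beta-\beta_0)^2.
$$

Recall that $\ell/m\to_p d^0\in(0,1)$ and $\alpha_0\ne\beta_0$. On this event the three terms show, in turn, that $\hat\alpha-\alpha_0$, $\hat k/m$ and $\hat\beta-\beta_0$ are $o_p(1)$. The event $\hat k<0$ is the mirror image. This proves consistency of the levels.

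Finally, $\hat d_m$ minimizes $Q(\hat\alpha,\hat\beta,\cdot)$. Lemma 3.3 with $I_n=[0,1]$, $r_n=m$, $\Lambda=1$ and trivial $\mathcal F_n$ gives $m(\hat d_m-d^0)=O_p(1)$. □

PROOF OF THEOREM 3. Consider stage one first, with $m=n_1$ and the notation of the preceding proof. By the proof of Lemma 3.3, $\hat k$ lies between the extreme minimizers of the first-stage walk with probability tending to one. Thus $\hat k=O_p(1)$.

The fitted levels are the averages of the $y_k$ over $k\le\hat k$ and over $k>\hat k$. Moving the cut from $\hat k$ to $0$ transfers $O_p(1)$ terms, of total size $O_p(1)$, between two groups whose sizes are of order $m$. Therefore $\delta_n=(\hat\alpha+\hat\beta-\alpha_0-\beta_0)/2$ satisfies

$$
2\delta_n=\frac1\ell\sum_{k=1-\ell}^{0}\epsilon_k+\frac1{m-\ell}\sum_{k=1}^{m-\ell}\epsilon_k+O_p(m^{-1}).
$$

The central limit theorem, applied conditionally on $\ell$, shows that $2\sqrt m\,\delta_n$ has a centered normal limit with variance $E\epsilon^2/(d^0(1-d^0))>0$. Hence $P(\delta_n>0)$ and $P(\delta_n<0)$ both tend to $1/2$.

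Now let $S$ and $x_k$ refer to stage two. By (6) and Lemma 3.1, with probability tending to one,

$$
(\hat d_{n_2,l},\hat d_{n_2,u})=\begin{cases}(x_{\kappa_u},\,x_{\kappa_u+1})&\text{if }\delta_n>0,\\ (x_{\kappa_l},\,x_{\kappa_l+1})&\text{if }\delta_n<0.\end{cases}
$$

Both sign events belong to $\mathcal F_n$. Multiply (7), with $j'=j+1$, by the indicator of either event and take expectations. Then sum over the law of $\kappa_u$ or $\kappa_l$, respectively, using that $S$ is independent of $\mathcal F_n$ and the design. Adding the two results gives the stated limit.

Finally, $T_{\kappa^*}\ge T_{\kappa_l}=d_l$, and the inequality is strict with probability $P(\kappa_l<\kappa_u)/2$. So the two variables have different laws if (U) fails. □

PROOF OF PROPOSITION 2. With probability tending to one, every design point is within $|I_n|$ of $d^0$. The jump of the criterion at $x_k$ is

$$
\big(b_n(x_k)-a_n(x_k)\big)\big(2\mu(x_k)+2\sigma(x_k)\epsilon_k-a_n(x_k)-b_n(x_k)\big).
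$$

By the hypotheses, it differs from $2A(S_k-S_{k-1})$ by at most $\theta_n(1+|\epsilon_k|)$, where $\theta_n\to_p0$ does not depend on $k$.

Define $R_0=0$ and $R_k-R_{k-1}=1+|\epsilon_k|$, and write $\kappa=\kappa_l=\kappa_u$. For $k\ne\kappa$ the ratios $(S_k-S_\kappa)/|R_k-R_\kappa|$ are positive. By the strong law they tend to $A/(2+2E|\epsilon|)$ as $|k|\to\infty$, so their infimum $\rho'$ is positive.

With probability tending to one, $\theta_n<2A\rho'$ and both $x_\kappa$ and $x_{\kappa+1}$ are design points. The criterion on any other stretch $[x_k,x_{k+1})$ then exceeds its value on $[x_\kappa,x_{\kappa+1})$ by at least

$$
2A(S_k-S_\kappa)-\theta_n|R_k-R_\kappa|\ \ge\ (2A\rho'-\theta_n)|R_k-R_\kappa|\ >\ 0.
$$

So $(D_{n,l},D_{n,u})=(x_\kappa,x_{\kappa+1})$, and Lemma 3.2 finishes the proof. □
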